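\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{Lemma}{section}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{M}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A note on minimum cuts and the F-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum cuts of a graph with $n$ terminals define an F-nef
divisor on $\Mb_{0,n}$. We show that these divisors are semiample
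in every characteristic, and that on $M_{0,n}$ the resulting morphisms
contract the same curves as a product of cross-ratio maps.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a set with $n\geq 4$ elements and let $\Mb=\Mb_{0,V}$ be the
moduli scheme over $\ZZ$ of stable $V$-pointed curves of genus zero,
with interior $M$. A split is a partition $\{I,I^c\}$ of $V$
into two non-empty sets; it is stable if both have at least
two elements. A stable split defines a boundary divisor $\delta_I$,
and we put $\delta_{\{a\}}=-\psi_a$. For a function $h$ on splits let
$$
D_h=\sum_{\{I,I^c\}}h(I)\,\delta_I.
$$
This divisor is called F-nef if its degree on all one-dimensional
strata is non-negative, which means that
\begin{equation}
\tag{F}\label{EqF}
h(A\cup B)+h(A\cup C)+h(B\cup C)\geq h(A)+h(B)+h(C)+h(D)
\end{equation}
for every partition of $V$ into non-empty sets $A,B,C,D$.

The F-conjecture of \cite{GKM} predicts that F-nef divisors are nef.
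Pixton \cite{Pixton} found a nef divisor which is not an effective sum
of boundary divisors, and Alexeev has recently disproved the conjecture,
both in characteristic zero \cite{Alexeev-0} and, by explicit examples, in
every positive characteristic \cite{Alexeev-p}. It remains to decide
which F-nef divisors are nef or semiample, and whether all of them have
an effective multiple.

We treat these questions for the solutions of \eqref{EqF} that come from
graphs. Let $\Gamma$ be a finite graph, with multiple edges allowed,
whose vertex set contains $V$. We assume that the vertices outside $V$
have even degree, which can be arranged by doubling all edges.
For a set of vertices $Y$ let $\partial Y$ be the set of edges with
exactly one end in $Y$, and let
$$
h(I)=\min\{\,|\partial Y| : Y\cap V=I\,\}.
$$
By \cite{HHM} this function satisfies \eqref{EqF}, which in that context
is known as monogamy of mutual information. The functions $h$ generate
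the holographic entropy cone of \cite{Bao}.

\begin{Thm*}
There is a globally generated line bundle $L_h$ on $\Mb$ such that
$L_h^{\otimes 2}\cong\OOO(D_h)$. Moreover there is a set $Q$ of
four-element subsets of $V$, depending only on $\Gamma$, with the
following property. Over any field, a complete integral curve in $\Mb$
which meets $M$ has degree zero with respect to $L_h$ if and only if
the cross-ratio of each $S\in Q$ is constant on it.
\end{Thm*}

In particular, the semiample form of the F-conjecture holds
for all divisors of minimum cuts. This is a partial answer only:
for $n\geq 6$ not every F-nef divisor is of this type, and we do not
decide whether every F-nef divisor has an effective multiple.

When $\Gamma$ is a star, the bundles $L_h$ are the GIT bundles
studied in \cite{Alexeev-Swinarski}. In general we produce
enough sections supported on the boundary, a method taken from
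\cite{Gibney-Maclagan} and \cite{Fedorchuk}. The sections come from
the path packing theorem of Lov\'asz and Cherkassky, whose fractional
form was used in \cite{Cui} to prove \eqref{EqF}.
The second assertion rests on a description of all linear relations
among maximal packings, Proposition \ref{PrSpan}.


\section{Multiflows}

The elements of $V$ are called terminals. For a real function $w$
on the unordered pairs of distinct terminals we write
$$
q_w(I)=\sum_{a\in I,\;b\notin I}w(ab).
$$

\begin{Def}
A route is a walk in $\Gamma$ between two distinct terminals,
considered up to reversal. A multiflow $f$ assigns non-negative real
weights to finitely many routes such that the total weight passing
through any edge, counted with multiplicity, is at most $1$.
It is integral if the weights are integers.
\end{Def}

Let $w_f(ab)$ be the total weight of the routes between $a$ and $b$,
and let $q_f=q_{w_f}$. A route between $I$ and $I^c$ uses an edge of
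$\partial Y$ whenever $Y\cap V=I$, so we have
\begin{equation}
\label{EqWeak}
q_f(I)\leq h(I).
\end{equation}
We say that $f$ locks $I$ if equality holds, and that $f$ is full if it
locks $\{a\}$ for every terminal $a$. The full multiflows form a convex set.
We use the following result of \cite{Lovasz} and \cite{Cherkassky},
which holds for any number of terminals.

\begin{Thm}
\label{ThLC}
If all vertices other than the terminals have even degree,
there is a full integral multiflow.
\end{Thm}

Two splits are compatible if a side of one is contained in a side of the
other. The next lemma is a special case of the locking theorem of
Karzanov and Lomonosov, see \cite{FKS}. We include the reduction to
Theorem \ref{ThLC}.

\begin{Lemma}
\label{LeLock}
For every set $\TTT$ of pairwise compatible stable splits there is a full
integral multiflow which locks all elements of $\TTT$.
\end{Lemma}

\begin{proof}
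We use induction on $|\TTT|$, for all graphs at once. The case
$\TTT=\emptyset$ is Theorem \ref{ThLC}. Otherwise let
$\{J,J^c\}\in\TTT$, and choose $Y$ with $Y\cap V=J$ and
$|\partial Y|=h(J)$. Let $\Gamma_1$ arise from $\Gamma$ by contracting
the complement of $Y$ to a new terminal $*$, and let $\Gamma_2$ arise by
contracting $Y$ to a new terminal $*$; the loops at $*$ are deleted.
The degrees of the remaining vertices do not change.
The minimum cut function $h_1$ of $\Gamma_1$ satisfies
$h_1(I)\geq h(I)$ for $I\subseteq J$, and $h_1(\{*\})=|\partial Y|$
is the degree of $*$. The same holds for $\Gamma_2$ and $J^c$.

Every other element of $\TTT$ has a side that is a proper subset of $J$
or of $J^c$, and so defines a stable split of the terminals of $\Gamma_1$
or of $\Gamma_2$. These splits are again compatible. By induction they are
locked by full integral multiflows $f_1$ and $f_2$. Since $f_i$ locks $*$,
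every edge of $\partial Y$ is the last edge of exactly one route of $f_i$
ending in $*$, and it is not used otherwise. We join the routes of $f_1$ and
$f_2$ along these edges. The result is an integral multiflow $f$ in $\Gamma$.
If $I\subseteq J$ is locked by $f_1$, then
$$
q_f(I)=q_{f_1}(I)=h_1(I)\geq h(I),
$$
so $I$ is locked by $f$ in view of \eqref{EqWeak}. This applies in
particular to $I=J$. The subsets of $J^c$ are treated in the same way.
\end{proof}


\section{Sections}

Let $\Lambda_V$ be the space of real functions $\lambda$ on pairs of
terminals such that $q_\lambda(\{a\})=0$ for all $a\in V$.
For $\lambda\in\Lambda_V$ we define
$$
\Div(\lambda)=-\frac12\sum_{I\text{ stable}}q_\lambda(I)\,\delta_I,
$$
where each split is counted once. Assume that $\lambda$ has integer values,
and fix an order of $V$. Then
$$
u_\lambda=\prod_{a<b}(x_a-x_b)^{\lambda(ab)}
$$
is invariant under $\mathrm{PGL}_2$ and defines a unit on $M$.
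Along $\delta_I$ the points of $I$ collide to first order, so the order of
$u_\lambda$ is $\sum_{\{a,b\}\subseteq I}\lambda(ab)=-q_\lambda(I)/2$.
Thus $\Div(\lambda)$ is the divisor of $u_\lambda$ on $\Mb$.
By linearity, $\Div(\lambda)$ has degree zero on all complete curves for
every $\lambda\in\Lambda_V$.

To a full multiflow $f$ we attach the real divisor
$$
E_f=\frac12\sum_{I\text{ stable}}\bigl(h(I)-q_f(I)\bigr)\,\delta_I,
$$
which is effective by \eqref{EqWeak}. If $f'$ is full as well, then
$w_f-w_{f'}$ lies in $\Lambda_V$, and
\begin{equation}
\label{EqDiff}
E_f-E_{f'}=\Div(w_f-w_{f'}).
\end{equation}

\begin{Prop}
\label{PrFree}
If $f$ is full and integral, the divisor $E_f$ is integral.
The line bundle $L_h=\OOO(E_f)$ is independent of $f$ up to isomorphism,
it is globally generated, and $L_h^{\otimes2}\cong\OOO(D_h)$.
\end{Prop}

\begin{proof}
For $Y\cap V=I$, the number $|\partial Y|$ has the parity of the sum of the
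degrees of the vertices in $Y$, hence of those in $I$. It follows that
$$
h(I)\equiv\sum_{a\in I}h(\{a\})=\sum_{a\in I}q_f(\{a\})\equiv q_f(I)
\pmod 2.
$$
So $E_f$ is integral, and its class is independent of $f$ by \eqref{EqDiff}.

The standard relation which expresses $\psi_a+\psi_b$ as the sum of the
boundary divisors separating $a$ from $b$ says that $D_{q_w}$ is linearly
equivalent to zero when $w$ is the indicator function of the pair $ab$.
The same then holds for all integral $w$. Since $f$ is full we have
$2E_f=D_h-D_{q_f}$, which gives the last assertion.

Let $x$ be a point of $\Mb$. The stable splits $I$ with $x\in\delta_I$
correspond to the nodes of a tree of rational curves, so they are pairwise
compatible. By Lemma \ref{LeLock} they are locked by a full integral
multiflow $f$. Then $E_f$ is an effective divisor in the class $L_h$
which does not contain $x$.
\end{proof}


\section{Differences of full multiflows}

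Let $\Lambda\subseteq\Lambda_V$ be the span of all $w_f-w_{f'}$,
where $f$ and $f'$ are full. For a four-element set
$S=\{a,b,c,d\}\subseteq V$ let $\Lambda_S\subseteq\Lambda_V$ be spanned by
$$
[ac]+[bd]-[ab]-[cd]\qquad\text{and}\qquad[ad]+[bc]-[ab]-[cd],
$$
where $[ab]$ is the indicator function of $ab$. The corresponding units
$u_\lambda$ are cross-ratios of $S$, up to sign. We define
$$
Q=\{\,S : \Lambda_S\subseteq\Lambda\,\}.
$$

\begin{Prop}
\label{PrSpan}
We have $\Lambda=\sum_{S\in Q}\Lambda_S$.
\end{Prop}

The proof needs some notation. An edge is called tight if it carries
weight $1$ in every full multiflow, and a route is called used if it has
positive weight in some full multiflow. By taking an average we see that
for any two used routes there is a full multiflow which is positive on both
and puts weight less than $1$ on all edges that are not tight.
Below, to reroute means to change such a multiflow by a sufficiently small amount.

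A block is a connected component of the graph obtained from $\Gamma$ by
deleting the tight edges. For a block $B$ let $H_B$ be the set of all pairs
$ab$ such that some used route between $a$ and $b$ visits $B$.
We view $H_B$ as a graph without isolated vertices.

\begin{Lemma}
\label{LeBlock}
The following assertions hold.
\begin{enumerate}
\item If $ab$ and $cd$ are disjoint edges of $H_B$, then
$S=\{a,b,c,d\}$ lies in $Q$, and all pairs in $S$ are edges of $H_B$.
\item The graph $H_B$ is empty, a star, or complete.
\item If $B$ contains the terminal $a$, every edge of $H_B$ contains $a$.
\item If a used route from $a$ to $b$ and a used route from $c$ to $d$
traverse a tight edge in the same direction, then $a\neq d$ and $b\neq c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Cut the two routes at vertices of $B$, and join these vertices by
a path of edges that are not tight. With two copies of this path the four
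halves can be reassembled to routes with ends $ac$ and $bd$, or with
ends $ad$ and $bc$. Both ways of rerouting give full multiflows,
and the new routes visit $B$.

(2) A non-empty graph in which any two edges meet is a star or a triangle.
Otherwise, by (1) there is a maximal complete subgraph $K$ with at least four
vertices. Assume that $cd$ is an edge with $c\notin K$. For every $a\in K$
different from $d$ we can choose $b\in K$ different from $a$ and $d$,
and (1) shows that $ac$ is an edge. Hence $c$ is adjacent to all of $K$,
contrary to maximality.

(3) A used route between $c$ and $d$ which visits $B$, with $c,d\neq a$,
could be rerouted to two routes with ends $ca$ and $ad$. This would increase
$q_f(\{a\})$ beyond $h(\{a\})$.

(4) By symmetry assume that $a=d$, and let the edge be traversed from $u$
to $v$. We follow the first route from $a$ to $u$ and then the second route
backwards to $c$. Likewise we follow the first route backwards from $b$ to
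$v$ and then the second route to $a$. This rerouting preserves $w_f$ and
lowers the weight on the given edge, which therefore is not tight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrSpan}]
Let $\varphi$ be a linear form on the space of functions on pairs which
vanishes on $\Lambda_S$ for all $S\in Q$. We write
$\varphi(ab)=\varphi([ab])$. It suffices to show that $\varphi(w_f)$ is the
same for all full multiflows $f$.

For each block $B$ there is a function $p_B$ on the vertices of $H_B$ with
\begin{equation}
\label{EqPot}
\varphi(ab)=p_B(a)+p_B(b)\qquad\text{for all }ab\in H_B.
\end{equation}
Indeed, if $H_B$ is a star, we prescribe the value at a centre arbitrarily
and solve for the other values. If $H_B$ is complete with at least three
vertices, we put
$$
p_B(a)=\tfrac12\bigl(\varphi(ab)+\varphi(ac)-\varphi(bc)\bigr).
$$
This does not depend on $b$ and $c$, because by Lemma \ref{LeBlock}\,(1)
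any four vertices of $H_B$ form an element of $Q$. If $B$ contains a
terminal $a$ and $H_B$ is not empty, then by Lemma \ref{LeBlock}\,(3) we may
and do choose $p_B(a)=0$.

Let $e$ be a tight edge, traversed from the block $B$ to the block $B'$ by a
used route from $a$ to $b$. On the common vertices of $H_B$ and $H_{B'}$ let
$\Delta=p_{B'}-p_B$. By \eqref{EqPot} we have $\Delta(a)=-\Delta(b)$.
We claim that
$$
\ell(e)=\Delta(a)
$$
depends only on $e$. It does not change when the route is reversed.
So let a used route from $c$ to $d$ traverse $e$ in the same direction.
If $a=c$ or $b=d$, then clearly $\Delta(a)=\Delta(c)$. Otherwise the four
terminals are distinct by Lemma \ref{LeBlock}\,(4). Then $ad$ is an edge of
both $H_B$ and $H_{B'}$ by Lemma \ref{LeBlock}\,(1), and
$\Delta(a)=-\Delta(d)=\Delta(c)$. This proves the claim.

A used route from $a$ to $b$ passes through blocks $B_0\ni a,\ldots,B_r\ni b$,
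joined by tight edges $e_1,\ldots,e_r$. We obtain
$$
\sum_{i=1}^r\ell(e_i)=p_{B_r}(a)-p_{B_0}(a)=\varphi(ab)
$$
since $p_{B_0}(a)=p_{B_r}(b)=0$. A full multiflow $f$ puts weight $1$ on each
tight edge, so summation over its routes gives
$\varphi(w_f)=\sum_{e\text{ tight}}\ell(e)$. This is independent of $f$.
\end{proof}


\section{Contracted curves}

From now on we work over a field. For a four-element set $S\subseteq V$ let
$\pi_S:\Mb\to\Mb_{0,S}$ be the forgetful map. The inverse image of the boundary
of $\Mb_{0,S}$ is the union of the $\delta_I$ with $|I\cap S|=2$.
A direct calculation with the two generators of $\Lambda_S$ shows that
\begin{equation}
\label{EqSplit}
q_\lambda(I)=0\ \text{ for all }\lambda\in\Lambda_S
\quad\Longleftrightarrow\quad|I\cap S|\neq2.
\end{equation}

\begin{Lemma}
\label{LeAll}
A stable split $I$ is locked by every full multiflow if and only if
$|I\cap S|\neq 2$ for all $S\in Q$.
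\end{Lemma}

\begin{proof}
Some full multiflow locks $I$ by Lemma \ref{LeLock}. Hence all of them do
if and only if $q_\lambda(I)=0$ for all $\lambda\in\Lambda$.
Now apply Proposition \ref{PrSpan} and \eqref{EqSplit}.
\end{proof}

Together with Proposition \ref{PrFree}, the next result gives the theorem
of the introduction.

\begin{Thm}
\label{ThCurves}
Let $C\subseteq\Mb$ be a complete integral curve which meets $M$.
Then $L_h\cdot C=0$ if and only if $\pi_S$ contracts $C$ for every $S\in Q$.
\end{Thm}

\begin{proof}
By \eqref{EqDiff} we have $L_h\cdot C=E_f\cdot C$ for every full
multiflow $f$. Since $E_f$ is effective and its support does not contain $C$,
this number is zero if and only if $f$ locks every $I$ such that $\delta_I$
meets $C$. Thus $L_h\cdot C=0$ if and only if these splits are locked by all
full multiflows. By Lemma \ref{LeAll} this means that for each $S\in Q$ the
image $\pi_S(C)$ misses the boundary of $\Mb_{0,S}$. As $\pi_S(C)$ is complete
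and irreducible and meets the affine curve $M_{0,S}$, the last condition holds
if and only if $\pi_S(C)$ is a point.
\end{proof}

\begin{Cor}
The Iitaka dimension of $L_h$ is the dimension of the image of
$$
(\pi_S)_{S\in Q}:\Mb\to\prod_{S\in Q}\Mb_{0,S}.
$$
\end{Cor}

\begin{proof}
We may assume that the field is algebraically closed. A morphism contracts
a closed subvariety meeting $M$ to a point if and only if it contracts all
curves in this subvariety which meet $M$. By Theorem \ref{ThCurves}, the
fibres of $(\pi_S)_{S\in Q}$ and of the morphism defined by $L_h$ therefore
have the same irreducible components through any point of $M$.
\end{proof}

The same argument applies to families of splits which need not come from
a curve. It determines the cases of equality in a class of inequalities
for minimum cuts.

\begin{Cor}
Let real numbers $\alpha_I\geq0$ for the stable splits and $\beta_a$ for
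$a\in V$ be given such that for all $a\neq b$ the sum of the $\alpha_I$ over
the stable splits separating $a$ from $b$ is $\beta_a+\beta_b$. Then
$$
\sum_{I\text{ stable}}\alpha_Ih(I)\geq\sum_{a\in V}\beta_ah(\{a\}).
$$
Assume that for every four-element set $S$ there is an $I$ with
$\alpha_I>0$ and $|I\cap S|=2$. Then equality holds if and only if $h$ is the
cut function of a graph with vertex set $V$.
\end{Cor}

\begin{proof}
The hypothesis says that equality holds for every $q_w$ in place of $h$.
So for every full multiflow $f$ the difference of the two sides is
$\sum\alpha_I(h(I)-q_f(I))\geq 0$. If it is zero, each $I$ with $\alpha_I>0$ is
locked by all full multiflows, and $Q$ is empty by Lemma \ref{LeAll}.
By the same lemma a full integral multiflow $f$ then locks all splits,
that is, $h=q_f$. The converse is clear.
\end{proof}

\begin{Remark}
Let $a\in S\subseteq V$ with $|S|\geq4$. Join a new vertex to $a$ by $|S|-3$
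edges, and to every other element of $S$ by one edge. For this graph $L_h$
is the inverse image of $\psi_a$ under $\Mb\to\Mb_{0,S}$.
Gluing two graphs along $V$ corresponds to the tensor product of the line
bundles. In particular, every product of cross-ratio maps is defined by
sections of some $L_h$.
\end{Remark}

\begin{Remark}
Let $V=\ZZ/5\cup\{\infty\}$. By \cite{Bao}, minimum cut functions satisfy
$$
\sum_{i}h(\{i,i+1,i+2\})\geq\sum_ih(\{i,i+1\})+h(\{\infty\}),
$$
and this inequality is not a consequence of \eqref{EqF}. It is an equality
for all $q_w$, so it is a condition on the class of $D_h$. Hence on
$\Mb_{0,6}$ there are F-nef classes outside the cone generated by the $L_h$.
The same follows for $n>6$ by pulling back along a forgetful map, because
identifying terminals preserves the class of minimum cut functions.
\end{Remark}

\end{document}
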